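\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\B{\mathbb{B}}
\def\X{\mathbf{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Rare events and simulation with operator scaling]{Rare events, densities and simulation with operator scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'evy processes are commonly simulated by keeping the large jumps and replacing the small ones by a Brownian motion. This paper shows that, for processes with heavy tails in every direction, the replacement changes the probability of every event at a fixed time, however rare, by a factor that tends to one uniformly. The exact order of the relative error is found. For operator stable and tempered stable processes, the error tends to zero if and only if the L\'evy measure is not carried by a half-space. For every operator stable law of this kind we also determine the density up to constant factors: it is comparable to the probability that a fixed number of jumps lands within unit distance of the given point. Examples illustrate the results, and we conclude with some remarks on their scope.
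\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Heavy tailed L\'evy processes are used in finance and hydrology because they give realistic weight to extreme events, such as a joint crash of several prices or the early arrival of a contaminant. Operator stable processes allow the weight of the tail to depend on the direction, see \cite{JM,MS}. Their distributions are almost never explicit, so probabilities are computed by simulation. The standard method, due to Asmussen and Rosi\'nski \cite{AR} and Cohen and Rosi\'nski \cite{CR}, replaces the process $X(t)$ by
\begin{equation}\label{eq:Z}
Z_\epsilon(t)=N^\epsilon(t)+a_\epsilon t+\Sigma_\epsilon^{1/2}W(t),
\end{equation}
where $N^\epsilon$ collects the large jumps, and the Brownian motion with drift has the mean and covariance of what remains. Cohen, Meerschaert and Rosi\'nski \cite{CMR} developed this method for operator stable processes and bounded its pathwise error. For real valued processes there are also bounds on distribution functions \cite{AR,Dia}, and in the Wasserstein and total variation distances \cite{MR,CDM}. All of these control an absolute error. An absolute error of $10^{-4}$ says nothing about an event of probability $10^{-8}$, and it is for such events that the models are chosen.

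This paper bounds the relative error. For a large class of L\'evy processes in $\R^d$ we prove that
\begin{equation}\label{eq:intro1}
\sup_F\left|\frac{\P(Z_\epsilon(1)\in F)}{\P(X(1)\in F)}-1\right|\asymp\eta_\epsilon ,
\end{equation}
where $F$ runs over all Borel sets of positive probability, and $\eta_\epsilon$ is the size of the third and fourth cumulants of the small jumps. The total variation distance has the same order. Thus the rarest events are reproduced with the same order of relative accuracy as typical ones. Apart from a standard condition that makes the density $p$ of $X(1)$ smooth, we assume only a lower bound on the tails of the L\'evy measure, which may be singular or even purely atomic. The main step is the pointwise bound $|\partial^\gamma p|\le C_\gamma\, p$. Gradient bounds of this form are known for isotropic unimodal processes \cite{KR}. For singular L\'evy measures, the estimates in \cite{SSW,KS} compare the derivatives with an explicit majorant of $p$, which can be much larger than $p$.

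Our second result identifies $p$ itself. If $X(1)$ is operator stable and its L\'evy measure is not carried by a half-space, then for every sufficiently large fixed $n$
\begin{equation}\label{eq:intro2}
p(x)\asymp \P\big(|J_1+\dots+J_n-x|\le1\big),\qquad x\in\R^d,
\end{equation}
where the $J_i$ are independent large jumps. The exponent and the spectral measure are otherwise arbitrary. The study of such estimates goes back to Pruitt and Taylor \cite{PT}. For stable laws it was continued by G\l owacki and Hebisch \cite{GH}, Hiraba \cite{Hi}, Bogdan and Sztonyk \cite{BS} and Watanabe \cite{Wa}, under assumptions on the density, the atoms or the dimension of the spectral measure. Knopova \cite{Kn} bounds more general densities from above by an infinite series of convolution powers. Shimura and Watanabe \cite{SW} compare the tail of an infinitely divisible law on the half-line with that of one convolution power of its L\'evy measure. Under operator scaling the jumps lie on curves, whose sums have folds and cusps, and the number $n$ in \eqref{eq:intro2} cannot be bounded in terms of the dimension and the exponent.

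Section \ref{sec:os} reviews operator stable processes and estimates the density of the small jumps. Section \ref{sec:rel} proves \eqref{eq:intro1}, in Theorem \ref{th:rel}. Section \ref{sec:sim} applies it to the simulation of operator stable and tempered stable processes, where the condition obtained is necessary and sufficient. Section \ref{sec:dens} proves \eqref{eq:intro2}, in Theorem \ref{th:dens}. Section \ref{sec:end} contains concluding remarks.

\section{L\'evy processes and operator scaling}\label{sec:os}

We write $|x|$ for the Euclidean norm and $\B(x,r)$ for the closed ball. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Let $\X=\{X(t)\}_{t\ge0}$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$ and no Gaussian component. We always assume the Hartman--Wintner condition
\begin{equation}\label{eq:HW}
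\lim_{|\xi|\to\infty}\frac{\Psi(\xi)}{\log|\xi|}=\infty,\qquad \Psi(\xi):=\int(1-\cos\ip{\xi}{y})\,\nu(dy).
\end{equation}
Then $X(1)$ has a smooth density $p$. We say that $\nu$ is \emph{two-sided} if it is not carried by a closed half-space through the origin, that is, if $\nu\{y:\ip{\zeta}{y}>0\}>0$ for every $\zeta\ne0$. In this case every vector is a finite nonnegative combination of points of $\operatorname{supp}\nu$. By compactness of the unit sphere, there are also $c_0,R_0>0$ such that
\begin{equation}\label{eq:unif}
\nu\{y:\ip{\zeta}{y}\ge c_0,\ |y|\le R_0\}\ge c_0\qquad\text{whenever }|\zeta|=1 .
\end{equation}

A \emph{splitting} is a decomposition $\nu=\nu_\epsilon+\nu^\epsilon$ in which $\nu^\epsilon$ is finite and $\nu_\epsilon$ is carried by $\B(0,1)$. In general $\epsilon$ is only a label. Write $X(t)=N^\epsilon(t)+R_\epsilon(t)$, where $N^\epsilon$ is compound Poisson with L\'evy measure $\nu^\epsilon$ and $R_\epsilon$ is independent of it. The process \eqref{eq:Z} is defined by $a_\epsilon=\E R_\epsilon(1)$, $\Sigma_\epsilon=\int yy^\top\nu_\epsilon(dy)$ and an independent standard Brownian motion $W$. Thus
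\begin{equation}\label{eq:Delta}
\begin{split}
\E e^{i\ip{\xi}{Z_\epsilon(t)}}&=e^{t\Delta_\epsilon(\xi)}\,\E e^{i\ip{\xi}{X(t)}},\\
\Delta_\epsilon(\xi)&=-\int\Big(e^{i\ip{\xi}{y}}-1-i\ip{\xi}{y}+\tfrac12\ip{\xi}{y}^2\Big)\nu_\epsilon(dy).
\end{split}
\end{equation}
By \eqref{eq:HW}, $\nu_\epsilon$ is not carried by a hyperplane, so $Z_\epsilon(1)$ has a density $z_\epsilon$. Put
\[
\eta_\epsilon=\sup_{|\xi|=1}\left(\Big|\int\ip{\xi}{y}^3\nu_\epsilon(dy)\Big|+\int\ip{\xi}{y}^4\nu_\epsilon(dy)\right).
\]

The process is \emph{operator stable} with exponent $B$ if $X(t)$ has the law of $t^BX(1)+b(t)$ for all $t>0$, with some shifts $b(t)$. We assume that $X(1)$ is full. Then the smallest real part $b_*$ of an eigenvalue of $B$ exceeds $1/2$, and
\begin{equation}\label{eq:polar}
\nu(F)=\int_{S_B}\int_0^\infty \mathbf 1_F(r^Bu)\,r^{-2}\,dr\,\lambda(du),
\end{equation}
where $S_B$ is the unit sphere of a suitable norm and $\lambda$ is the finite spectral measure, see \cite{JM,MS}. Fix $b$ larger than all real parts of eigenvalues of $B$, so that
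\begin{equation}\label{eq:growth}
\|t^B\|\le Ct^b,\qquad \|t^{-B}\|\le Ct^{-1/2},\qquad t\ge1 .
\end{equation}
As in \cite{CMR}, we let $\nu_\epsilon$ and $\nu^\epsilon$ be the parts of \eqref{eq:polar} with $r\le\epsilon$ and $r>\epsilon$. This is a splitting for all $\epsilon$ up to some $\epsilon_0>0$. The images of these measures under $t^B$ are
\begin{equation}\label{eq:scale}
t^B\nu=t\nu,\qquad t^B\nu_\epsilon=t\nu_{t\epsilon},\qquad t^B\nu^\epsilon=t\nu^{t\epsilon}.
\end{equation}
Condition \eqref{eq:HW} holds automatically. Indeed, if $\Psi(\xi)=0$, then for $\lambda$-almost every $u$ the continuous function $r\mapsto\ip{\xi}{r^Bu}$ takes values in $2\pi\mathbb Z$ and so vanishes, and fullness gives $\xi=0$. Since $\Psi(t^{B^\top}\xi)=t\Psi(\xi)$, it follows that $\Psi(\xi)\ge c|\xi|^{1/b}$ for $|\xi|\ge1$.

We return to a general $\X$. Suppose that $\nu=\nu'+\pi$, where $\pi$ is finite and $\nu'$ has bounded support. Then
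\begin{equation}\label{eq:conv}
p=\varphi*\sigma,\qquad \sigma=e^{-\pi(\R^d)}\sum_{k\ge0}\frac{\pi^{*k}}{k!},
\end{equation}
where $\varphi$ is an infinitely divisible density with L\'evy measure $\nu'$. If $\nu_\epsilon\le\nu'$, then $z_\epsilon=\varphi_\epsilon*\sigma$, where $\hat\varphi_\epsilon=\hat\varphi\, e^{\Delta_\epsilon}$. The next lemma uses standard Fourier arguments, compare \cite{SSW}.

\begin{lemma}\label{lem:small}
Fix $A>0$ and a multi-index $\gamma$. There is a constant $C$ such that, for all $x$ and all splittings with $\nu_\epsilon\le\nu'$,
\[
|\partial^\gamma\varphi(x)|\le Ce^{-A|x|},\qquad |\varphi_\epsilon(x)-\varphi(x)|\le C\eta_\epsilon e^{-A|x|}.
\]
If $\nu'$ is two-sided, then $\varphi>0$ everywhere.
\end{lemma}

\begin{proof}
Both characteristic functions are entire. Let $\xi,\theta\in\R^d$ with $|\theta|\le A$. Then
\[
\log|\hat\varphi(\xi+i\theta)|\le C-\int e^{-\ip{\theta}{y}}(1-\cos\ip{\xi}{y})\,\nu'(dy)\le C-c\Psi(\xi).
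\]
The final bound holds for $\hat\varphi_\epsilon$ as well, uniformly in the splitting, because $t^2/2\ge1-\cos t$. Taylor's formula gives $|\Delta_\epsilon(\xi+i\theta)|\le C\eta_\epsilon(1+|\xi|)^4$. Since $|e^u-e^v|\le|u-v|\max(|e^u|,|e^v|)$, we get
\[
|(\hat\varphi_\epsilon-\hat\varphi)(\xi+i\theta)|\le C\eta_\epsilon(1+|\xi|)^4e^{-c\Psi(\xi)} .
\]
Both estimates follow from \eqref{eq:HW} by Fourier inversion along $\R^d+i\theta$, with $\theta=-Ax/|x|$.

Suppose that $\nu'$ is two-sided, and let $H$ be the closed semigroup generated by $\operatorname{supp}\nu'$. For $y\in H$ write $-y=\sum a_iy_i$ with $a_i\ge0$ and $y_i\in\operatorname{supp}\nu'$. There are integers $n\ge1$ for which all $na_i$ are arbitrarily close to integers. Hence $-y=\sum na_iy_i+(n-1)y$ lies in $H$, and $H$ is a group. If $H\ne\R^d$, there is $\xi\ne0$ with $\ip{\xi}{H}\subset2\pi\mathbb Z$. Then $\Psi(n\xi)$ is bounded in $n$, contrary to \eqref{eq:HW}. So $H=\R^d$.

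Now $\varphi=\varphi_{1/2}*\varphi_{1/2}$, where $\varphi_{1/2}$ is a continuous infinitely divisible density with L\'evy measure $\nu'/2$. Its support is invariant under translation by $H$, as one sees by splitting off compound Poisson factors. Therefore this support is $\R^d$, and $\varphi>0$.
\end{proof}

\section{Uniform relative accuracy}\label{sec:rel}

In this section $\X$ need not have any scaling property. We use one of two conditions, each of which says that large jumps are available in every direction. The first allows the jumps to be curved or irregularly placed. The second allows exponential tails.
\begin{itemize}
\item[(T1)] There are $K\ge1$ and $0<\beta<1$ such that, for all large $r$ and all unit vectors $\zeta$,
\[
\nu\{y:\ip{\zeta}{y}\ge r,\ |y|\le r^K\}\ge\exp(-r^\beta).
\]
\item[(T2)] There are $K>0$ and unit vectors $v_1,\dots,v_m$, whose nonnegative combinations fill $\R^d$, such that $\nu(\B(rv_i,1))\ge e^{-Kr}$ for all large $r$ and all $i$.
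\end{itemize}

\begin{theorem}\label{th:rel}
Let $\X$ be a L\'evy process without Gaussian component that satisfies \eqref{eq:HW}.

{\rm(a)} Suppose that {\rm(T1)} or {\rm(T2)} holds. Then $p>0$, and $|\partial^\gamma p|\le C_\gamma\,p$ on $\R^d$ for every multi-index $\gamma$. There are constants $c,C>0$ such that every splitting satisfies
\begin{equation}\label{eq:main}
c\,\eta_\epsilon\le\sup_F\big|\P(Z_\epsilon(1)\in F)-\P(X(1)\in F)\big|\le\sup_{x\in\R^d}\left|\frac{z_\epsilon(x)}{p(x)}-1\right|\le C\eta_\epsilon .
\end{equation}

{\rm(b)} Suppose that, for some $\zeta\ne0$, we have $\E e^{s\ip{\zeta}{X(1)}}<\infty$ for all $s>0$. Then there is no bound $|\nabla p|\le Cp$, and there is no splitting for which $z_\epsilon\asymp p$.
\end{theorem}

Under (T1) or (T2) the measure $\nu$ is two-sided. By \eqref{eq:unif} we can fix $r_0\ge1$ such that the restriction $\nu'$ of $\nu$ to $\B(0,r_0)$ is two-sided. Let $\pi=\nu-\nu'$, and let $\sigma$ be as in \eqref{eq:conv}. The heart of the proof is the following statement, which says that $\sigma$ has no steep slopes on a large scale.

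\begin{prop}\label{prop:flat}
Under {\rm(T1)} or {\rm(T2)} there are $A,R>0$ such that
\[
f(x):=\int e^{-A|x-y|}\,\sigma(dy)\le2\,\sigma(\B(x,R)),\qquad x\in\R^d .
\]
\end{prop}

\begin{proof}
For $\delta>0$ put $f_\delta=f+\delta$ and
\[
\ell(y)=\sup_{x}\log\frac{f_\delta(x-y)}{f_\delta(x)} .
\]
This function is nonnegative, subadditive and bounded, and $\ell(y)\le A|y|$. We will show that, for a suitable $A$,
\begin{equation}\label{eq:goal}
\ell(z)\le\tfrac12A|z|+C,\qquad z\in\R^d,
\end{equation}
with $C$ independent of $\delta$. This suffices. Letting $\delta\to0$ gives
\[
\sigma(\B(x+z,1))\le e^Af(x+z)\le Ce^{A|z|/2}f(x).
\]
Summing over $z$ in a fine lattice shows that the region $|y-x|>R$ contributes at most $f(x)/2$ to $f(x)$, once $R$ is large.

\emph{Step 1: a steep slope persists on a larger scale.} Let $k\ge1$ be an integer, and suppose that $\pi(\B(y,h))\ge a>0$. We claim that
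\begin{equation}\label{eq:amp}
\ell(y)\ge4Ahk+\log(2k/a)\quad\Longrightarrow\quad \ell(ky)\ge k\big(\ell(y)-4Ahk-1\big).
\end{equation}
We may assume that $\pi(\B(y,h))=a$. Take a Poisson point process with intensity $\pi$. Let $S$ be the sum of its points, $M$ the number of points in $\B(y,h)$, and $G=\delta+e^{-A|x-S|}$. Then $\E G=f_\delta(x)$. Mecke's formula \cite[Theorem 4.4]{LP} gives
\begin{align*}
\E[MG]&=\int_{\B(y,h)}f_\delta(x-y')\,\pi(dy')\ge ae^{-Ah}f_\delta(x-y),\\
\E[M^2G]&=\E[MG]+\E[M(M-1)G]\le ae^{Ah}f_\delta(x-y)+a^2e^{2Ah}f_\delta(x-2y).
\end{align*}
Put $Q(x)=f_\delta(x-y)/f_\delta(x)$. The inequality $\E[MG]^2\le\E[G]\,\E[M^2G]$ yields
\[
Q(x)\le e^{4Ah}\big(a^{-1}+Q(x-y)\big).
\]
By iteration, $Q(x-jy)\ge e^{-4Ahk}Q(x)-k/a$ for $0\le j<k$. Multiply these $k$ inequalities and let $Q(x)$ approach its supremum $e^{\ell(y)}$. This proves \eqref{eq:amp}.

\emph{Step 2: condition {\rm(T2)}.} Every $z$ can be written as $\sum c_iv_i$ with $c_i\ge0$ and $\sum c_i\le C_0|z|$, where $C_0$ depends only on the $v_i$. Take $A=2C_0(K+2)$. Choose $r_1\ge16A+2$ so large that $\pi(\B(rv_i,1))\ge e^{-Kr}$ for $r\ge r_1$. Fix $i$ and put $s(r)=\ell(rv_i)/r$. By \eqref{eq:amp} with $h=1$ and $k=2$,
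\[
r\ge r_1,\quad s(r)\ge K+1\quad\Longrightarrow\quad s(2r)\ge s(r)-(8A+1)/r .
\]
If $s(r)\ge K+2$ for some $r\ge r_1$, it follows that $s(2^jr)\ge K+1$ for all $j$. This is impossible because $\ell$ is bounded. Hence $\ell(rv_i)\le(K+2)r+Ar_1$ for all $r\ge0$, and subadditivity gives \eqref{eq:goal}.

\emph{Step 3: condition {\rm(T1)}.} Take $A=1$ and $\kappa=(1-\beta)/(4K)$. Put
\[
\Omega(L)=\sup_{|z|\le L}\ell(z),\qquad \Lambda=\sup_{L\ge1}L^{\kappa-1}\Omega(L)<\infty .
\]
It is enough to bound $\Lambda$ independently of $\delta$. Suppose that $\Lambda$ is large, and choose $L\ge1$ with $\Omega(L)>\frac12\Lambda L^{1-\kappa}$. Since $\Omega(L)\le L$, we have $\Lambda\le2L^\kappa$, so $L$ is large as well. Put $r=L^{1/(2K)}$ and $k=\lceil L^{2/\kappa}\rceil$.

The ball $\B(0,\sqrt L)$ is covered by at most $(CkL)^d$ cubes of diameter $1/k$. Let
\[
a=e^{-r^\beta}(CkL)^{-d},\qquad Y=\{y:|y|\le\sqrt L,\ \pi(\B(y,1/k))\ge a\}.
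\]
By (T1), for each unit vector $\zeta$ there is $y\in Y$ with $\ip{\zeta}{y}\ge r$. So the convex hull of $Y$ contains $\B(0,r/2)$. Every $z$ with $|z|\le L$ is therefore a nonnegative combination of $d+1$ points of $Y$, with coefficients summing to $2L/r$. Rounding the coefficients down gives
\[
\Omega(L)\le\frac{2L}{r}\sup_Y\ell+(d+1)\sqrt L .
\]
As $\Lambda$ is large, some $y\in Y$ satisfies $\ell(y)\ge rL^{-\kappa}=r^{(1+\beta)/2}$. On the other hand, $\log(2k/a)=r^\beta+O(\log r)$. Thus \eqref{eq:amp} applies with $h=1/k$, and gives $\ell(ky)\ge k$. Consequently
\[
\Lambda\ge\frac{k}{(k\sqrt L)^{1-\kappa}}\ge\frac{k^\kappa}{\sqrt L}\ge L^{3/2}.
\]
This contradicts $\Lambda\le2L^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rel}]
(a) By Lemma \ref{lem:small}, $\varphi$ is bounded below on $\B(0,R)$. So Proposition \ref{prop:flat} gives
\[
p(x)\ge c\,\sigma(\B(x,R))\ge cf(x)>0 .
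\]
The same lemma gives $|\partial^\gamma p|\le Cf$ and $|z_\epsilon-p|\le C\eta_\epsilon f$. This proves the derivative bounds and the last inequality in \eqref{eq:main}. The middle inequality follows by integration.

For the first inequality, note that $|\Delta_\epsilon(\xi)|\le C|\xi|^2$ uniformly in the splitting. Choose $t_0\in(0,1]$ such that $|\Delta_\epsilon(\xi)|\le1$ and $|\hat p(\xi)|\ge1/2$ whenever $|\xi|=t_0$. For these $\xi$,
\[
|\hat z_\epsilon(\xi)-\hat p(\xi)|\ge\tfrac18|\Delta_\epsilon(\xi)| ,
\]
and by Taylor's formula
\[
|\operatorname{Re}\Delta_\epsilon(\xi)|\ge c\int\ip{\xi}{y}^4\nu_\epsilon(dy),\qquad
\Big|\operatorname{Im}\Delta_\epsilon(\xi)-\frac16\int\ip{\xi}{y}^3\nu_\epsilon(dy)\Big|\le\int\ip{\xi}{y}^4\nu_\epsilon(dy).
\]
Hence $\sup|\hat z_\epsilon-\hat p|\ge c\eta_\epsilon$. The left side is at most twice the total variation distance.

(b) A bound $|\nabla p|\le Cp$ would imply $p(x)\ge ce^{-C|x|}$, which is incompatible with the moment assumption. Next, with $t=\ip{\zeta}{y}$,
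\[
\log\frac{\E e^{s\ip{\zeta}{X(1)}}}{\E e^{s\ip{\zeta}{Z_\epsilon(1)}}}=\int\Big(e^{st}-1-st-\tfrac12s^2t^2\Big)\nu_\epsilon(dy).
\]
As $s\to\infty$, the right side tends to $+\infty$ if $\nu_\epsilon\{t>0\}>0$. Otherwise $\nu_\epsilon\{t<0\}>0$, and it tends to $-\infty$. If $z_\epsilon\asymp p$, it would stay bounded.
\end{proof}

\section{Simulation}\label{sec:sim}

For an operator stable process, the algorithm of \cite{CMR} generates $N^\epsilon$ on $[0,1]$ from a Poisson number of jumps with mean $\lambda(S_B)/\epsilon$. Theorem \ref{th:rel} determines exactly when its output can be trusted for all events at once.

\begin{cor}\label{cor:os}
Let $\X$ be a full operator stable L\'evy process without Gaussian component.

{\rm(a)} If $\nu$ is two-sided, then \eqref{eq:main} holds for $\epsilon\le\epsilon_0$, and
\[
\eta_\epsilon\le C\epsilon^{-1}\|\epsilon^B\|^3=\epsilon^{3b_*-1+o(1)} .
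\]
If $\lambda$ is symmetric, then $\eta_\epsilon\asymp\epsilon^{-1}\|\epsilon^B\|^4=\epsilon^{4b_*-1+o(1)}$.

{\rm(b)} Let $\nu$ be two-sided, let $0=t_0<t_1<\dots<t_k$, and suppose that $\epsilon_j:=\epsilon/(t_j-t_{j-1})\le\epsilon_0$ for all $j$. Then for every Borel set $F\subset\R^{kd}$ of positive Lebesgue measure,
\[
\left|\frac{\P\big((Z_\epsilon(t_1),\dots,Z_\epsilon(t_k))\in F\big)}{\P\big((X(t_1),\dots,X(t_k))\in F\big)}-1\right|\le\exp\Big(C\sum_{j=1}^k\eta_{\epsilon_j}\Big)-1 .
\]

{\rm(c)} If $\nu$ is not two-sided, then $z_\epsilon\asymp p$ fails for every $\epsilon\le\epsilon_0$.
\end{cor}

\begin{proof}
(a) We check (T1). Let $|\zeta|=1$ and $t\ge1$, so that $|t^{B^\top}\zeta|\ge c\sqrt t$ by \eqref{eq:growth}. Apply \eqref{eq:unif} in the direction of $t^{B^\top}\zeta$, and map the resulting set by $t^B$. By \eqref{eq:scale},
\[
\nu\{y:\ip{\zeta}{y}\ge c\sqrt t,\ |y|\le Ct^b\}\ge c_0/t .
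\]
This implies (T1). The bounds on $\eta_\epsilon$ follow from $\nu_\epsilon=\epsilon^{-1}(\epsilon^B\nu_1)$, since $\nu_1$ is not carried by a hyperplane.

(b) By \eqref{eq:scale}, $t\Delta_\epsilon(\xi)=\Delta_{\epsilon/t}(t^{B^\top}\xi)$. So the affine map $x\mapsto t^Bx+b(t)$ carries the laws of $X(1)$ and $Z_{\epsilon/t}(1)$ to those of $X(t)$ and $Z_\epsilon(t)$. Apply (a) to each increment, and multiply the ratios of densities.

(c) For some $\zeta\ne0$ the process $\ip{\zeta}{X(t)}$ has no positive jumps. It then has all positive exponential moments \cite[Theorem 25.17]{Sato}, and Theorem \ref{th:rel}(b) applies.
\end{proof}

\begin{example}
Several of the planar examples in \cite[Section 4]{CMR} have a symmetric spectral measure. For $B=\operatorname{diag}(1/1.8,1/1.5)$, simulating $n$ jumps on average gives a uniform relative error of exact order $n^{-11/9}$. For the Jordan block with eigenvalue $1/1.5$, the exact order is $n^{-5/3}(\log n)^4$. When $B$ has nonreal eigenvalues, every orbit winds around the origin, so $\nu$ is two-sided even if $\lambda$ is a single atom. The contaminant transport examples in \cite{CMR} have all their jumps in a half-plane, and fall under Corollary \ref{cor:os}(c).
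\end{example}

\begin{example}
A tempered stable process \cite{Ro} has L\'evy measure
\[
\nu(F)=\int_{S^{d-1}}\int_0^\infty\mathbf 1_F(ru)\,r^{-1-\alpha}q(r,u)\,dr\,\lambda(du),\qquad 0<\alpha<2,
\]
where $q(\cdot,u)$ is completely monotone and positive. Assume that $\lambda$ is not carried by a hyperplane. Let $\lambda_j$ be the restriction of $\lambda$ to the set where $q(r,u)\ge j^{-1}e^{-jr}$ for all $r>0$. By Bernstein's theorem $\lambda_j\uparrow\lambda$. In particular $\Psi(\xi)\ge c|\xi|^\alpha$ for $|\xi|\ge1$.

Suppose that $\nu$ is two-sided. Then for large $j$ the measure $\lambda_j$ is not carried by a closed hemisphere. The sphere is covered by $O(t^{1-d})$ balls of radius $t$. Hence, by the Borel--Cantelli lemma along $t=2^{-k}$, $\lambda_j$-almost every $v$ satisfies $\lambda_j(\B(v,t))\ge t^d$ for all small $t$. For such $v$ and large $r$ we have $\nu(\B(rv,1))\ge e^{-(j+1)r}$. Finitely many of these $v$ positively span $\R^d$, so (T2) holds. If $\nu$ is not two-sided, Theorem \ref{th:rel}(b) applies. Thus a tempered stable process satisfies \eqref{eq:main} if and only if its L\'evy measure is two-sided.
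\end{example}

\begin{example}
The semistable L\'evy measure $\sum_{k\in\mathbb Z}2^{-\alpha k}(\delta_{2^k}+\delta_{-2^k})$, with $0<\alpha<2$, satisfies \eqref{eq:HW} and (T1). Theorem \ref{th:rel}(a) applies, although the jumps are confined to a lacunary set.
\end{example}

\section{Densities of operator stable laws}\label{sec:dens}

In this section $\X$ is a full operator stable process without Gaussian component, and $\pi=\nu^1$ is the part of \eqref{eq:polar} with $r>1$. Let $J_i=U_i^{-B}v_i$, where the $U_i$ are uniform on $(0,1)$, the $v_i$ have law $\lambda/\lambda(S_B)$, and all these variables are independent. The law of $J_i$ is $\pi/\lambda(S_B)$.

\begin{theorem}\label{th:dens}
Suppose that $\nu$ is two-sided. There is an integer $n_0$ such that, for each $n\ge n_0$, there are constants $c,C>0$ with
\[
c\,\P\big(|J_1+\dots+J_n-x|\le1\big)\le p(x)\le C\,\P\big(|J_1+\dots+J_n-x|\le1\big),\qquad x\in\R^d .
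\]
\end{theorem}

Since $X(t)$ has density $t^{-\operatorname{tr}B}p(t^{-B}(x-b(t)))$, this gives sharp estimates at all times. We must show that long strings of jumps are not needed to reach any point. For $M>d$ let $w(x)=(1+|x|)^{-M}$, and identify $w$ with the measure $w(x)\,dx$. Then $w(x+h)\le(1+|h|)^Mw(x)$ and $w*w\le Cw$. Put $\bar\pi=\delta_0+\pi$. The following result holds for every spectral measure.

\begin{prop}\label{prop:jumps}
For every $M>d$ there is $N\ge1$ such that $\pi^{*N}*w\le C\,\bar\pi^{*(N-1)}*w$ on $\R^d$.
\end{prop}

The idea is that each jump lies either on a long, nearly straight piece of its orbit, or on a short exceptional piece. In the first case it can absorb displacements along a line, and the dimension of the problem drops. In the second case we gain a large factor by letting the jump vary more widely, and enough such gains pay for an arbitrary displacement. This dichotomy is reminiscent of Hochman's inverse theorem for entropy \cite{Ho}, which we do not use.

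Until the end of the proof of Proposition \ref{prop:jumps}, constants will depend on $\lambda$ only through its total mass. By weak approximation we may therefore assume that $\lambda$ has finite support. Let $\pi_{[r,\rho]}$ be the part of \eqref{eq:polar} with radial variable in $[r,\rho]$.

For finite measures $\alpha,\alpha'$ and a compact symmetric convex set $D$, write
\[
\alpha\prec_D\alpha'\quad\text{if}\quad\alpha(F)\le C\alpha'(F+CD)\ \text{ for all compact }F .
\]
The constant may not depend on the parameters $r,\rho,E$ used below. This relation is transitive, and is preserved by convolutions and by sums or integrals with uniform constants. If $\alpha(F)\le C\alpha'(F+K)$ for all compact $F$, where $K$ is compact and symmetric, then integration over level sets gives
\begin{equation}\label{eq:layer}
\int g\,d\alpha\le C\int\sup_{y+K}g\ \alpha'(dy)
\end{equation}
for every upper semicontinuous $g\ge0$ that vanishes at infinity. For a unit vector $e$, let $U_{e,R}$ be length measure on the segment $[-R,R]e$. Applying \eqref{eq:layer} to $g(y)=U_{e,R}(F-y)$ shows that
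\begin{equation}\label{eq:lift}
\begin{split}
&\alpha(F)\le C_0\,\alpha'\big(F+C_0D+[-C_0R,C_0R]e\big)\ \text{ for all compact }F\\
&\qquad\Longrightarrow\quad U_{e,R}*\alpha\prec_D U_{e,(C_0+1)R}*\alpha' .
\end{split}
\end{equation}
Finally, for a subspace $E$, let $P$ be the orthogonal projection onto $E^\perp$, and put
\[
D(E;a,a')=\{z:|z-Pz|\le a,\ |Pz|\le a'\}.
\]

\begin{lemma}\label{lem:split}
Fix an integer $L\ge1$. Let $E\ne\R^d$ be a subspace and let $1\le r\le\rho$. Put
\[
R=r^b,\qquad D=D(E;\rho^b,1),\qquad D'=D(E;\rho^b,r^{d+2b}).
\]
Then $\pi_{[r,\rho]}=\alpha_0+\alpha_1$, where $\alpha_0\prec_{D'}r^{-1}\bar\pi$, and where
\[
\alpha_1\prec_D\sum_im_i\,\delta_{y_i}*U_{e_i,R},\qquad \sum_im_i\,\delta_{y_i}*U_{e_i,LR}\prec_D\pi
\]
for finitely many weights $m_i>0$, points $y_i$ and unit vectors $e_i\perp E$. The constants may depend on $L$.
\end{lemma}

\begin{proof}
Fix an atom $u$ of $\lambda$. For an interval $J$, let $\mu_J$ be the image of Lebesgue measure on $J$ under $s\mapsto e^{sB}u$. The orbit of $u$ contributes at most $\lambda(\{u\})\sum_ke^{-k}\mu_{[k,k+1]}$ to $\pi_{[r,\rho]}$, where $k\ge0$ runs over the integers in $[\log r-1,\log\rho]$. It suffices to split this larger measure. Fix $I=[k,k+1]$. All points $e^{sB}u$ with $k\le s\le k+2$ have norm at most $C\rho^b$, so only their projections
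\[
g(s)=Pe^{sB}u
\]
matter when we compare measures by $\prec_D$ or $\prec_{D'}$.

The coordinates of $g$ and $g'$ solve a fixed linear differential equation of order $d$ with constant coefficients, given by the characteristic polynomial of $B$. By rescaling and compactness, any solution $h$ satisfies
\[
\max_J|h|\asymp\sum_{j<d}|J|^j|h^{(j)}(s)|,\qquad s\in J,\quad |J|\le2 .
\]
Put $V(J)=|J|\max_J|g'|$. For intervals $J\subset J'$ with $|J'|\le2$, it follows that
\begin{equation}\label{eq:remez}
\max_J|g''|\le\frac{C}{|J|}\max_J|g'|,\qquad V(J')\le C\Big(\frac{|J'|}{|J|}\Big)^dV(J),\qquad \max_I|g|\le CV(I).
\end{equation}
The last bound holds because $B$ is invertible, so that differentiation is invertible on the space of solutions.

The function $|g'|^4-R^4|g''|^2$ also solves a fixed linear equation with constant coefficients. So it vanishes identically or has a bounded number of zeros in $I$. Hence $I$ splits into a bounded number of intervals $J$, on the interior of each of which one of the following holds:
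\[
\text{(i)}\ \ |g'|^2\le R^2|g''|,\qquad\qquad\text{(ii)}\ \ |g'|^2>R^2|g''| .
\]
In case (i), the first bound in \eqref{eq:remez} gives
\begin{equation}\label{eq:slow}
V(J)\le CR^2 .
\end{equation}

In case (ii), the derivatives of $\log|g'|$ and of the unit tangent $g'/|g'|$ with respect to arc length are at most $R^{-2}$ in norm. So on any subarc of length at most $2LR$, the speed is constant up to a bounded factor, and the curve stays within a bounded distance of each of its tangent lines. Cut $J$ into consecutive pieces $J_i$ of arc length $2R$, with a possibly shorter last piece. Call $J_i$ \emph{inner} if it has full length and the arc $J_i^*$ of length $2LR$ with the same midpoint $s_i$ lies in $J$. The remaining pieces are bounded in number and satisfy \eqref{eq:slow}.

For an inner piece put $y_i=e^{s_iB}u$ and $e_i=g'(s_i)/|g'(s_i)|$. Matching the point at signed arc length $t$ from $s_i$ with $y_i+te_i$, we get
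\[
\mu_{J_i}\prec_D|g'(s_i)|^{-1}\delta_{y_i}*U_{e_i,R},\qquad |g'(s_i)|^{-1}\delta_{y_i}*U_{e_i,LR}\prec_D\mu_{J_i^*}.
\]
The intervals $J_i^*\subset I$ have bounded overlap. Let $\alpha_1$ consist of all inner pieces, for all $u$ and $k$, and put $m_i=\lambda(\{u\})e^{-k}/|g'(s_i)|$. Summation gives both assertions about $\alpha_1$.

For each $u$ and $k$ there remain boundedly many intervals $J$, each satisfying \eqref{eq:slow}. These form $\alpha_0$. If $r|J|\le1$, extend $J$ to the right to an interval $J'$ of length $r|J|$. Then $V(J')\le Cr^{d+2b}$ by \eqref{eq:remez}, and so $\mu_J\prec_{D'}r^{-1}\mu_{J'}$. These intervals contribute a measure that is $\prec_{D'}r^{-1}\pi$. If $r|J|>1$, then \eqref{eq:remez} gives $|g|\le Cr^{d+2b}$ on $I$, and so $\mu_J\prec_{D'}\delta_0$. Since $\sum_ke^{-k}\le C/r$, these intervals contribute a measure that is $\prec_{D'}r^{-1}\delta_0$.
\end{proof}

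\begin{proof}[Proof of Proposition \ref{prop:jumps}]
Let $n=\lceil M(d+2b)\rceil$ and $N_j=j(n+1)+1$. We show by induction on $j=0,\dots,d$ that
\begin{equation}\label{eq:ind}
\pi_{[1,\rho]}^{*N_j}\prec_{D(E;\rho^b,1)}\bar\pi^{*(N_j-1)}*w
\end{equation}
for all $\rho\ge1$ and all subspaces $E$ of codimension $j$. For $j=0$ this is clear, because $\pi_{[1,\rho]}$ has bounded mass and is carried by $\B(0,C\rho^b)$.

Assume \eqref{eq:ind} in codimension $j-1$, with an integer constant $C_0$, and write $N=N_{j-1}$. Let $E$ have codimension $j$, let $1\le r\le\rho$, and apply Lemma \ref{lem:split} with $L=C_0+1$. We claim that
\begin{equation}\label{eq:claim}
\pi_{[r,\rho]}^{*n}*\pi_{[1,r]}^{*N}\prec_D\bar\pi^{*(n+N-1)}*w .
\end{equation}
Since $\pi_{[r,\rho]}^{*n}\le\alpha_0^{*n}+n\,\alpha_1*\pi^{*(n-1)}$, there are two terms to consider.

For the first term, $\pi_{[1,r]}^{*N}\prec_{D'}\delta_0$, and so
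\[
\big(\alpha_0^{*n}*\pi_{[1,r]}^{*N}\big)(F)\le Cr^{-n}\,\bar\pi^{*n}(F+CD').
\]
If $y\in F+CD'$, then $y+z\in F+CD$ for some $z$ with $|z|\le Cr^{d+2b}$. The set $F+(C+1)D-y$ then contains $\B(z,1)$, whose $w$-measure is at least $cr^{-n}$ by the choice of $n$. Therefore
\[
r^{-n}\,\bar\pi^{*n}(F+CD')\le C'(\bar\pi^{*n}*w)(F+(C+1)D).
\]
As $\bar\pi^{*n}\le\bar\pi^{*(n+N-1)}$, this is the required bound.

For the second term, apply the induction hypothesis to $E+\R e_i$, with $r$ in place of $\rho$. Since $D(E+\R e_i;R,1)\subset D+[-R,R]e_i$, we obtain from \eqref{eq:lift} that
\[
U_{e_i,R}*\pi_{[1,r]}^{*N}\prec_D U_{e_i,LR}*\bar\pi^{*(N-1)}*w .
\]
Convolve with $m_i\delta_{y_i}$ and sum over $i$. Lemma \ref{lem:split} then gives
\[
\alpha_1*\pi_{[1,r]}^{*N}\prec_D\pi*\bar\pi^{*(N-1)}*w .
\]
Convolving with $\pi^{*(n-1)}$ completes the proof of \eqref{eq:claim}.

Now order $N_j=n+N+1$ jumps by their radial variables, and single out the $(n+1)$-st largest. By \eqref{eq:claim},
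\begin{align*}
\pi_{[1,\rho]}^{*N_j}&\le N_j!\int_{S_B}\int_1^\rho\delta_{r^Bu}*\pi_{[r,\rho]}^{*n}*\pi_{[1,r]}^{*N}\;r^{-2}\,dr\,\lambda(du)\\
&\prec_D\pi*\bar\pi^{*(n+N-1)}*w\le\bar\pi^{*(N_j-1)}*w .
\end{align*}
This proves \eqref{eq:ind}. For $j=d$ the set $D$ is the unit ball, so we may let $\rho\to\infty$. Finally apply \eqref{eq:layer} to $g(y)=w(x-y)$, and use $w*w\le Cw$.
\end{proof}

Two-sidedness enters only through the next lemma, which shows that $w$ can itself be produced by finitely many jumps.

\begin{lemma}\label{lem:lower}
If $\nu$ is two-sided, there are $m\ge1$ and $M>d$ such that $\pi^{*m}\ge cw$.
\end{lemma}

\begin{proof}
Let $T$ be the open set of points near which some $(\nu^\epsilon)^{*m}$ dominates a positive multiple of Lebesgue measure. The map $(r_1,\dots,r_d)\mapsto\sum r_i^Bu_i$ has nonzero Jacobian whenever the vectors $r_i^Bu_i$ are linearly independent. By fullness, $(\nu^\epsilon)^{*d}$ therefore has a nonzero absolutely continuous part for small $\epsilon$. Its convolution square dominates a nonzero continuous density, so $T$ is not empty.

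Clearly $T+T\subset T$ and $T+y\subset T$ for $y\in\operatorname{supp}\nu$. The nonnegative rational combinations of points of $\operatorname{supp}\nu$ are dense in $\R^d$. So there are $z\in T$, points $y_i\in\operatorname{supp}\nu$ and positive integers $k,k_i$ with $kz+\sum k_iy_i=0$. Hence $0\in T$, say with parameters $\epsilon$ and $m$.

For $t\ge\max(1,1/\epsilon)$, \eqref{eq:scale} gives $\pi^{*m}\ge t^{-m}\,t^B\big((\nu^\epsilon)^{*m}\big)$. By \eqref{eq:growth}, this measure dominates $ct^{-m-\operatorname{tr}B}$ times Lebesgue measure on $\B(0,c\sqrt t)$. The lemma follows with $M=2(m+\operatorname{tr}B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dens}]
Take $m,M$ from Lemma \ref{lem:lower} and $N$ from Proposition \ref{prop:jumps}, and put $q=\bar\pi^{*(N-1)}*w$. The proposition gives $\pi*q\le C_1q$. Since $w\le q$,
\begin{equation}\label{eq:powers}
\pi^{*k}*w\le C_1^k\,q,\qquad k\ge0 .
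\end{equation}
Use \eqref{eq:conv} with $\nu'=\nu_1$. Lemma \ref{lem:small} gives $\varphi\le Cw$, so $p\le Cq$ by \eqref{eq:powers}.

Every nonzero finite measure $\alpha$ satisfies $\alpha*w\ge cw$ for some $c>0$. Let $n\ge n_0:=N+m$. For $0\le k<N$, Lemma \ref{lem:lower} gives
\[
\pi^{*n}=\pi^{*k}*\pi^{*(n-k-m)}*\pi^{*m}\ge c\,\pi^{*k}*w .
\]
Thus $\pi^{*n}\ge cq$, and $p\ge c\,\varphi*\pi^{*n}\ge cq$. Since $q$ varies by a bounded factor on unit balls,
\[
cq(x)\le\pi^{*n}(\B(x,1))\le C(\pi^{*n}*w)(x)\le Cq(x).
\]
Hence $p(x)\asymp q(x)\asymp\pi^{*n}(\B(x,1))$.
\end{proof}

\begin{remark}
Three consequences hold whenever $\nu$ is two-sided. First, $p(x+h)\le C(1+|h|)^Mp(x)$ for all $x$ and $h$. Second, two laws with the same exponent and comparable spectral measures have comparable densities. Third, let $\mathcal N$ be the number of jumps up to time $1$ whose radial variable exceeds $1$. By \eqref{eq:powers},
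\[
\P(\mathcal N=k\mid X(1)=x)\le C\,C_1^k/k!\qquad\text{for all }x\text{ and }k .
\]
So however rare the value of $X(1)$, it is typically produced by a bounded number of large jumps.
\end{remark}

\begin{example}
The integer $n_0$ cannot be bounded in terms of $d$ and $B$. Let $B=\operatorname{diag}(1,2)$, and let $\lambda$ have two atoms, with orbits $\{(r,r^2):r>0\}$ and $\{(-r,-ar^2):r>0\}$, where $a>0$. This L\'evy measure is two-sided. A sum of $n$ jumps has the form
\[
(x_1,x_2)=\Big(\sum r_i-\sum s_j,\ \sum r_i^2-a\sum s_j^2\Big),\qquad r_i,s_j>0 .
\]
If $|x_1|\le1$ and $s=\sum s_j$, then $x_2\ge(s-1)_+^2/n-as^2$. This is bounded below when $n<1/a$. In that case the sum never comes within unit distance of $(0,-t)$ for large $t$, although $p(0,-t)>0$. Hence $n_0\ge1/a$.
\end{example}

\section{Concluding remarks}\label{sec:end}

Theorem \ref{th:rel} gives a complete answer for operator stable and tempered stable processes. For a general L\'evy measure, a gap remains between the sufficient conditions (T1) and (T2) and the necessary condition that, in every direction, some exponential moment be infinite. We have not tried to make the constants in \eqref{eq:main} explicit.

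When an operator stable L\'evy measure is carried by a half-space, Proposition \ref{prop:jumps} still applies. For every $M>d$ it yields $|\partial^\gamma p|\le C\,\bar\pi^{*(N-1)}*w$ and $|z_\epsilon-p|\le C\eta_\epsilon\,\bar\pi^{*(N-1)}*w$, by Lemma \ref{lem:small} and \eqref{eq:powers}. A matching lower bound for $p$ is impossible, because some projection of $X(1)$ then has a tail lighter than any exponential. Sharp density estimates in that case are not obtained here.

\end{document}
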